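# An elementary proof of generic singular spectrum for quasi-periodic Schrödinger operators on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Damanik and Lenz that a generic continuous quasi-periodic potential on $\mathbb R$ produces no absolutely continuous spectrum. The proof uses no Kotani theory, no Lyapunov exponents and no results on potentials of finite local complexity. It also gives the conclusion for every nonzero coupling constant, rather than almost every one.

## 1. Introduction

Fix $d\ge2$ and $\alpha\in\mathbb R^d$ such that the flow $\omega\mapsto\omega+x\alpha$ on $\mathbb T^d$ is minimal. Let $C(\mathbb T^d)$ be the space of real continuous functions with the supremum norm. Put
$$V_{f,\omega}(x)=f(\omega+x\alpha),\qquad H_{f,\omega}=-\frac{d^2}{dx^2}+V_{f,\omega}\quad\text{in }L^2(\mathbb R).$$

**Theorem A** (Damanik–Lenz [DL]). *There is a dense $G_\delta$ set $\mathcal S\subseteq C(\mathbb T^d)$ such that $H_{f,\omega}$ has purely singular spectrum for all $f\in\mathcal S$ and all $\omega\in\mathbb T^d$.*

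### Previous work

Damanik and Lenz also show that, for generic $f$, the operator $H_{\lambda f,\omega}$ has purely singular spectrum for almost every $\lambda>0$. Their proof is the simplest one I know of, although I have not been able to search the literature. It follows the strategy of Avila and Damanik [AD] for discrete operators and uses:

- the Ishii–Pastur–Kotani theorem and the Last–Simon theorem on constancy of the absolutely continuous (a.c.) spectrum;
- $L^1$-semicontinuity of the measure of the zero set of the Lyapunov exponent, proved by complex analysis;
- absence of a.c. spectrum for aperiodic potentials with the simple finite decomposition property [KLS, LSS];
- a construction of discontinuous sampling functions with that property, an aperiodicity argument using limit-periodic functions, and a mollification.

### What is new

We prove Theorem A without invoking any of these results. The main observation is that a.c. spectrum can be excluded by conditions on finite orbit segments, and on a finite segment a continuous sampling function can be perturbed freely. The perturbation therefore needs no quasi-periodic structure, and we can choose it at random.

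The only spectral theory we cite is the two textbook facts stated in Section 2. One additional compactness argument strengthens both theorems of [DL]:

**Theorem B.** *There is a dense $G_\delta$ set $\mathcal S'\subseteq C(\mathbb T^d)$ such that $H_{\lambda f,\omega}$ has purely singular spectrum for all $f\in\mathcal S'$, all $\omega\in\mathbb T^d$ and **all** real $\lambda\neq0$.*

### Credit for ideas

Lemma 1 is essentially due to Last and Simon [LS], and we prove it in full. The integral $\tau_n$ below appears, for discrete operators, in [BJLP]. Lemma 3 is a weak non-stationary relative of Furstenberg's theorem. Studying random matrix products through a unitary action goes back to [F]; see also [SVW]. Prescribing a solution and reading off the potential, as in Lemma 2, is the device of von Neumann and Wigner. The use of Baire's theorem follows [S] and [AD].

## 2. Notation and standard facts

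**The flow.** We use two properties.

- Every half-orbit is dense, because its limit set is nonempty, closed and invariant.
- The map $x\mapsto x\alpha\in\mathbb T^d$ is injective. Otherwise its image would be a circle or a point, which cannot be dense when $d\ge2$.

**Transfer matrices.** For a real continuous function $q$, let $T_q(b,a)\in SL(2,\mathbb R)$ be the matrix sending $(u(a),u'(a))$ to $(u(b),u'(b))$ for all solutions of $u''=qu$. It depends continuously on $q\in C[a,b]$. We use the Hilbert–Schmidt norm on matrices, so $\|T^{-1}\|=\|T\|\ge1$ for $T\in SL(2,\mathbb R)$.

For $n\in\mathbb N$ and $L>0$ define
$$\tau_n(V,L)=\int_{-n}^{n}\|T_{V-E}(L,0)\|^{-2}\,dE .$$
This quantity measures transmission through $[0,L]$. It depends only on $V|_{[0,L]}$, and does so continuously in the supremum norm.

**Spectral theory.** Let $V$ be real, bounded and continuous, and let $J$ be $[0,\infty)$ or $(-\infty,0]$. Let $H_J^N$ and $H_J^D$ be the operators $-d^2/dx^2+V$ in $L^2(J)$ with Neumann and Dirichlet conditions at $0$. Let $u_N(x,E)$ and $u_D(x,E)$ solve $u''=(V-E)u$ with $(u(0),u'(0))=(1,0)$ and $(0,1)$, respectively.

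**(S1) Eigenfunction expansion** [T, Chapter 9]. For $*\in\{N,D\}$ there is a locally finite measure $\mu_*$ on $\mathbb R$ such that the map
$$g\mapsto\int g(E)\,u_*(\cdot,E)\,d\mu_*(E),$$
defined for $g$ of bounded support, extends to a unitary $L^2(\mu_*)\to L^2(J)$. This unitary carries multiplication by $E$ to $H_J^*$.

**(S2) Finite-rank stability** [RS, Theorem XI.9]. Self-adjoint operators whose resolvents differ by a finite-rank operator have unitarily equivalent a.c. parts. This applies to $H_J^N$ and $H_J^D$. It also applies to the whole-line operator and $H^D_{(-\infty,0]}\oplus H^D_{[0,\infty)}$.

## 3. Absolutely continuous spectrum forces transmission

**Lemma 1.** *Suppose $H_{f,\omega}$ has nonempty a.c. spectrum for some $\omega$. Then, for all sufficiently large $n$,*
$$\tau_n(V_{f,\theta},L)\ge 1/n\qquad\text{for all }\theta\in\mathbb T^d\text{ and }L>0 .$$

*Proof.* Let $V=V_{f,\omega}$. By (S1) and (S2), for one of the two half-lines $J$ the a.c. parts of $\mu_N$ and $\mu_D$ are nonzero and equivalent. So their densities are both bounded below by a positive constant on some set $S\subseteq[-R,R]$ of Lebesgue measure $|S|>0$.

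Let $(u,\mu)$ be $(u_N,\mu_N)$ or $(u_D,\mu_D)$. For $g\in L^2(\mu)$ supported in $[-R,R]$, put $h(x)=\int g(E)u(x,E)\,d\mu(E)$. We may differentiate twice under the integral, and (S1) gives
$$\|h\|_{L^2(J)}=\|g\|,\qquad \|h''\|_{L^2(J)}\le(\|V\|_\infty+R)\|g\|.$$
By Sobolev's inequality, $|h(x)|+|h'(x)|\le C_0\|g\|$, with $C_0$ independent of $g$ and of $x\in J$. Taking $g=1_{[-R,R]}u(x,\cdot)$ and then $g=1_{[-R,R]}u'(x,\cdot)$ yields
$$\int_{[-R,R]} u(x,E)^2\,d\mu(E)\le C_0^2,\qquad \int_{[-R,R]} u'(x,E)^2\,d\mu(E)\le C_0^2 .$$
The entries of $T_{V-E}(x,0)$ are $u_N,u_N',u_D,u_D'$. Hence there is a constant $C$ with
$$\int_S\|T_{V-E}(x,0)\|^2\,dE\le C\qquad\text{for all }x\in J.$$

Now let $[a,a+L]\subseteq J$ and $\theta=\omega+a\alpha$. Then
$$T_{V_{f,\theta}-E}(L,0)=T_{V-E}(a+L,0)\,T_{V-E}(a,0)^{-1},$$
so $\int_S\|T_{V_{f,\theta}-E}(L,0)\|\,dE\le C$ by Cauchy–Schwarz. Jensen's inequality for $t\mapsto t^{-2}$ gives
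$$\tau_n(V_{f,\theta},L)\ge |S|^3/C^2\qquad\text{for }n\ge R.$$
For each $L$, these points $\theta$ form a half-orbit, which is dense. By continuity the bound holds for every $\theta\in\mathbb T^d$. The lemma follows for $n\ge\max(R,C^2/|S|^3)$. ∎

## 4. Small perturbations destroy transmission

Fix $\varepsilon>0$ and let
$$\mathcal B=\{w\in C[0,1]:\ w(0)=w(1)=0,\ \|w\|_\infty\le\varepsilon\}.$$
For $q\in C[0,1]$, define an operator on $L^2(\mathbb R^2)$ by
$$U_q\psi=\psi\circ T_q(1,0)^{-1}.$$
It is unitary because transfer matrices preserve area. Both $U_q$ and $U_q^*$ are strongly continuous in $q$, as one checks on compactly supported continuous functions.

**Lemma 2.** *Let $q\in C[0,1]$ and $\psi\in L^2(\mathbb R^2)$. If $U_{q+w}\psi=U_q\psi$ for all $w\in\mathcal B$, then $\psi=0$.*

*Proof.* Let $u''=qu$ with $u(0)=1$ and $u'(0)=0$. Choose $a\in(0,1)$ with $u>0$ on $[0,a]$. Choose a smooth $\chi\ge0$ that equals $0$ near $0$ and $1$ on $[a,1]$. For $t>0$, the function $\tilde u=(1+t\chi)u$ solves $\tilde u''=(q+w)\tilde u$, where
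$$w=\frac{t(\chi''u+2\chi'u')}{(1+t\chi)u}\ \text{ on }[0,a],\qquad w=0\ \text{ on }[a,1].$$
Fix $t>0$ so small that $w\in\mathcal B$, and put $B=T_q(1,0)^{-1}T_{q+w}(1,0)$. The hypothesis gives $\psi\circ B=\psi$.

Since $\tilde u=u$ near $0$ and $\tilde u=(1+t)u$ near $1$, we have $Be_1=(1+t)e_1$. As $\det B=1$, the map $B$ divides the second coordinate by $1+t$. It therefore maps each of the sets
$$\{v\in\mathbb R^2:(1+t)^m\le|v_2|<(1+t)^{m+1}\},\qquad m\in\mathbb Z,$$
onto the preceding one, preserving area. So $|\psi|^2$ has the same integral over each of these infinitely many disjoint sets, and that integral must be $0$. The sets cover almost all of $\mathbb R^2$, so $\psi=0$. ∎

**Lemma 3.** *Let $V:\mathbb R\to\mathbb R$ be bounded and uniformly continuous, and let $\varepsilon>0$ and $n\in\mathbb N$. Then there are $L\in\mathbb N$ and $W\in C[0,L]$ with $\|W\|_\infty\le\varepsilon$ and $\tau_n(V+W,L)<1/n$.*

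*Proof.* Let $w_1=0,w_2,w_3,\dots$ be dense in $\mathcal B$. Define a random continuous function $W$ on $[0,\infty)$ as follows: independently for $k=0,1,2,\dots$, let $W(k+\cdot)|_{[0,1]}$ equal $w_j$ with probability $2^{-j}$.

Fix $E\in\mathbb R$ and put $M_k=T_{V+W-E}(k,0)$. We will show that
$$\mathbb E\,\|M_k\|^{-2}\to0\qquad(k\to\infty).\tag{1}$$
This suffices. By Fubini and bounded convergence, (1) for every $E$ gives $\mathbb E\,\tau_n(V+W,k)\to0$, so some $L=k$ and some realization of $W$ have the required property.

Let $D\subset\mathbb R^2$ be the closed unit disc, and put
$$\psi_k(v)=\mathbb P(v\in M_kD).$$
Both $D$ and $M_kD$ contain the disc of radius $\|M_k\|^{-1}$ about $0$. Hence
$$\pi\,\mathbb E\,\|M_k\|^{-2}\le\mathbb E\,\operatorname{area}(D\cap M_kD)=\int_D\psi_k .$$
So (1) follows if $\psi_k\to0$ weakly in $L^2(\mathbb R^2)$.

Put $q_k=V(k+\cdot)|_{[0,1]}-E$. We have $\psi_0=1_D$ and, by independence,
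$$\psi_{k+1}=\sum_j2^{-j}\,U_{q_k+w_j}\psi_k .$$
This is an average of vectors of norm $\|\psi_k\|$, so the variance identity reads
$$\sum_j2^{-j}\,\|U_{q_k+w_j}\psi_k-\psi_{k+1}\|^2=\|\psi_k\|^2-\|\psi_{k+1}\|^2 .$$
Thus $\|\psi_k\|$ is nonincreasing, and the right side tends to $0$. Comparing the $j$th term with the first, we obtain
$$\|U_{q_k+w_j}\psi_k-U_{q_k}\psi_k\|\to0\qquad\text{for each }j.\tag{2}$$

Let $\psi$ be the weak limit of any weakly convergent subsequence of $(\psi_k)$. By Arzelà–Ascoli, $q_k$ converges uniformly to some $q$ along a further subsequence. Along that subsequence, for every $h\in L^2(\mathbb R^2)$,
$$\langle U_{q_k+w_j}\psi_k,h\rangle=\langle\psi_k,U_{q_k+w_j}^*h\rangle\to\langle\psi,U_{q+w_j}^*h\rangle=\langle U_{q+w_j}\psi,h\rangle .$$
So (2) gives $U_{q+w_j}\psi=U_q\psi$ for all $j$. By density, $U_{q+w}\psi=U_q\psi$ for all $w\in\mathcal B$, and Lemma 2 gives $\psi=0$.

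The bounded sequence $(\psi_k)$ thus has $0$ as its only weak subsequential limit, so it converges weakly to $0$. ∎

## 5. Proof of Theorem A

For $n\in\mathbb N$ let
$$\mathcal G_n=\{f\in C(\mathbb T^d):\ \tau_n(V_{f,0},L)<1/n\text{ for some }L>0\}.$$
This set is open by continuity of $\tau_n$.

To see that it is dense, fix $f$ and $\varepsilon>0$, and take $L$ and $W$ from Lemma 3 with $V=V_{f,0}$. The map $x\mapsto x\alpha$ embeds $[0,L]$ as a compact arc in $\mathbb T^d$. By Tietze's theorem there is $g\in C(\mathbb T^d)$ with $\|g\|_\infty\le\varepsilon$ and $g(x\alpha)=W(x)$ for $0\le x\le L$. Then $f+g\in\mathcal G_n$.

By Baire's theorem, $\mathcal S=\bigcap_n\mathcal G_n$ is a dense $G_\delta$ set. By Lemma 1, $H_{f,\omega}$ has no a.c. spectrum for any $f\in\mathcal S$ and any $\omega\in\mathbb T^d$. ∎

## 6. Proof of Theorem B

We use different orbit segments for different couplings. Let $K_n=\{\lambda\in\mathbb R:1/n\le|\lambda|\le n\}$. Let $\mathcal G_n'$ be the set of $f$ such that, for every $\lambda\in K_n$,
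$$\tau_n(\lambda V_{f,\theta},L)<1/n\quad\text{for some }\theta\in\mathbb T^d\text{ and }L>0.\tag{3}$$
Condition (3) is open in $(f,\lambda)$ and $K_n$ is compact, so $\mathcal G_n'$ is open.

For density, fix $f$ and $\varepsilon>0$. For each $\lambda\in K_n$, apply Lemma 3 to $\lambda V_{f,0}$ with $|\lambda|\varepsilon$ in place of $\varepsilon$. This gives $L$ and $W\in C[0,L]$ with $\|W\|_\infty\le\varepsilon$ and
$$\tau_n(\lambda(V_{f,0}+W),L)<1/n.$$
The inequality persists under small changes of $\lambda$ and of the phase $0$. By compactness of $K_n$, there are finitely many such pairs $(L_i,W_i)$ and a neighbourhood $O$ of $0\in\mathbb T^d$ such that every $\lambda\in K_n$ has an index $i$ with
$$\tau_n(\lambda(V_{f,\theta}+W_i),L_i)<1/n\qquad\text{for all }\theta\in O .$$

Since half-orbits are dense, we can choose times $s_i$ with $s_i\alpha\in O$ and $s_{i+1}>s_i+L_i$. The arcs $\{(s_i+x)\alpha:0\le x\le L_i\}$ are embedded and pairwise disjoint. Tietze's theorem gives $g\in C(\mathbb T^d)$ with $\|g\|_\infty\le\varepsilon$ and
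$$g((s_i+x)\alpha)=W_i(x)\qquad\text{for all }i\text{ and }0\le x\le L_i.$$
For each $\lambda\in K_n$, the function $f+g$ satisfies (3) with $\theta=s_i\alpha$ and $L=L_i$ for the corresponding index $i$. So $f+g\in\mathcal G_n'$.

Hence $\mathcal S'=\bigcap_n\mathcal G_n'$ is a dense $G_\delta$ set. If $f\in\mathcal S'$ and $\lambda\ne0$, then (3) holds for all large $n$. Lemma 1, applied to $\lambda f$, shows that $H_{\lambda f,\omega}$ has no a.c. spectrum for any $\omega$. ∎

## References

Only [RS] and [T] are used in the proofs. The other references are for credit and comparison.

- **[AD]** A. Avila, D. Damanik, *Generic singular spectrum for ergodic Schrödinger operators*, Duke Math. J. 130 (2005).
- **[BJLP]** L. Bruneau, V. Jakšić, Y. Last, C.-A. Pillet, *Conductance and absolutely continuous spectrum of 1D samples*, Comm. Math. Phys. 344 (2016).
- **[DL]** D. Damanik, D. Lenz, *Absence of absolutely continuous spectrum for generic quasi-periodic Schrödinger operators on the real line*, arXiv (2019).
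- **[F]** H. Furstenberg, *Noncommuting random products*, Trans. Amer. Math. Soc. 108 (1963).
- **[KLS]** S. Klassert, D. Lenz, P. Stollmann, *Delone measures of finite local complexity and applications to spectral theory of one-dimensional continuum models of quasicrystals*, Discrete Contin. Dyn. Syst. 29 (2011).
- **[LS]** Y. Last, B. Simon, *Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schrödinger operators*, Invent. Math. 135 (1999).
- **[LSS]** D. Lenz, C. Seifert, P. Stollmann, *Zero measure Cantor spectra for continuum one-dimensional quasicrystals*, J. Differential Equations 256 (2014).
- **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press, 1979.
- **[S]** B. Simon, *Operators with singular continuous spectrum: I. General operators*, Ann. of Math. 141 (1995).
- **[SVW]** C. Shubin, R. Vakilian, T. Wolff, *Some harmonic analysis questions suggested by Anderson–Bernoulli models*, Geom. Funct. Anal. 8 (1998).
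- **[T]** G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., Amer. Math. Soc., 2014.
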